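# Conformal weights of the dilute ghost loop model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-size behaviour of the dilute Temperley-Lieb loop model on a strip whose top boundary is closed or open, for loop weights $0\le\beta\le2$ on the dilute and dense branches. The model contains Nienhuis' $O(\beta)$ model on the honeycomb lattice. The open boundary is an integrable boundary of the dilute ghost algebra at which single strings may end. We prove that the leading eigenvalue with $d$ defects is given by real Bethe roots, and that its finite-size correction has the form predicted by conformal field theory. The conformal weight is $h_{d+1,1}$ for the closed boundary and $h_{d+1/2,0}$ for the open one. We also find the surface free energy and the exact exponent of the crossover between the two. No assumptions on Bethe roots or analyticity are made.

**Contents.** 1 Introduction; 2 The loop model; 3 Bethe equations; 4 The leading eigenvalue; 5 Finite-size corrections; 6 Discussion; A Proof of the functional relations.

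## 1 Introduction

A critical lattice model is expected to have a conformally invariant scaling limit, and this should be visible in its transfer matrix. On a strip of width $L$, the logarithm of the leading eigenvalue in a given sector should be the sum of a bulk term, a surface term and a universal correction
$$\frac{\pi}{L}\Big(\frac{c}{24}-h\Big).\tag{1.1}$$
Here $c$ is the central charge, and $h$ is a conformal weight that depends on the sector and the boundary conditions [Aff, BCN]. Comparing values of $h$ is the standard way to tell whether two boundary conditions are physically different.

The dilute Temperley-Lieb (TL) loop model is one of the main examples. It contains Nienhuis' $O(\beta)$ model on the honeycomb lattice [Nie], and hence self-avoiding walks, Ising domain walls and the hulls of site percolation. For closed boundaries, at which no string may end, the weights were predicted by Duplantier and Saleur [DS]. They were computed by Bethe ansatz in [BS, YB], following Baxter's solution of the periodic model [Bax]. These calculations assume that the leading eigenvalue has a particular arrangement of Bethe roots. Calculations by functional equations [MKP, BMS] make analyticity assumptions instead.

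An open boundary, at which strings may end, corresponds to a boundary magnetic field. Dubail, Jacobsen and Saleur [DJS] identified it, non-rigorously, with a member of their family of conformal boundary conditions. De Gier, Lee and Rasmussen [dGLR] studied integrable weights for it. Nurcombe [Nur] introduced the dilute ghost algebra to describe such boundaries and classified the solutions of its boundary Yang-Baxter equation (BYBE). That paper asks for the spectra of the resulting models, and whether they show new physical behaviour.

In this paper we prove (1.1) on a strip with a closed bottom boundary, whose top boundary is either closed or given by Nurcombe's Solution I. With $d$ strings running along the strip, the weight is
$$h=h_{d+1,\,1}\quad\text{(closed)},\qquad\qquad h=h_{d+\frac12,\,0}\quad\text{(open)}.$$
The open boundary therefore lies in a different universality class, and its weights do not depend on the ghost parameters. We also show that the change occurs precisely when the field is of order $L^{-(1-h_{2,1})}$. The results hold for $0\le\beta\le2$, with two restrictions. The field must lie below an explicit threshold, and we omit the closed zero-defect sector on the dense branch when $\beta\le1$.

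Rigorous results on the conformal behaviour of this model have so far concerned particular loop weights. They include percolation [SW], the Ising model [CS], and the self-avoiding walk, for which several exponents were recently obtained in [OAI1]. For $1\le\beta\le2$, the existence of macroscopic loops is proven in [DGPS]. The recent conformal invariance theorems [ADHLM, OAI2] concern the six-vertex and random-cluster models on the square lattice. We know of no published proof of (1.1) for the dilute model at general $\beta$, and our Bethe equations for the open boundary appear to be new.

The proof draws on several earlier ideas. Functional relations at the inhomogeneities are used in [HCL, BMS]. The convexity argument for Bethe roots is due to Yang and Yang [YY]; see [DKKMT] for the six-vertex model. Glazman and Manolescu [GM] varied the angle of a boundary row for the self-avoiding walk. We make that angle complex, which preserves positivity and allows an induction on the width. Convexity fails for $\beta<1$ on the dilute branch, and there we follow an algebraic curve of solutions, in the spirit of [Dan]. The final computation is a real-variable form of the dilogarithm method of [KBP].

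Section 2 defines the model and states the main results, Theorems 2.2 and 2.3. Section 3 sets up the Bethe equations, and Section 4 proves that they give the leading eigenvalue. Section 5 extracts the asymptotics. The diagrammatic identities are proven in Appendix A.

### 1.1 Terminology and notation

We parametrise the loop weight by $\beta=-2\cos4\phi$, with $\pi/8\le\phi\le3\pi/8$. The *dilute branch* is $\phi\le\pi/4$ and the *dense branch* is $\phi\ge\pi/4$. Set $q=e^{i\phi}$, $\lambda=\pi/(3\phi)$ and
$$g=2-\frac{4\phi}{\pi},\qquad c=1-\frac{6(g-1)^2}{g},\qquad h_{r,s}=\frac{(gr-s)^2-(g-1)^2}{4g}.$$
Products of operators act from right to left, and $M^*$ is the reflection of $M$ that exchanges inputs and outputs. We write $\operatorname{tr}$ for the operation that joins the last output of an operator to its last input, summing over whether that node is occupied. *Generic* means outside the zero set of a nonzero analytic function. The Fourier transform is $\hat F(\omega)=\int F(x)e^{i\omega x}dx$.

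## 2 The loop model

### 2.1 Link states

A *link state* on $n$ nodes is a half-diagram of non-crossing strings. Each node is empty, is joined to another node by a *link*, is joined to the top boundary by a *boundary link*, or carries a *defect*. Nodes are numbered from the top.

Dilute diagrams act on link states by concatenation. Each loop is replaced by $\beta$, and each string with both ends on the boundary by a parameter $\eta$. The result is zero if a string meets an empty node or the number of defects drops. Let $W_{n,d}$ be the span of the link states with $d$ defects.

This is the *open* case, which we label $b=1$. In the *closed* case, $b=0$, we set $\eta=0$ and discard all diagrams and link states with boundary links. A superscript $\mathrm c$ marks the closed case when both occur together.

On one node, let $I_0$ and $I_1$ be the projectors onto the empty and occupied node. Set $I=I_0+I_1$ and $J=I_1-I_0$. Let $\Psi$ turn an empty node into a boundary link, so that $\Psi^*\Psi=\eta I_0$.

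### 2.2 Bulk face operator

The operator $R(u)$ of [Nur, §5.2.1] acts on two adjacent nodes, and $R_j(u)$ acts on nodes $j$ and $j+1$. Its weights are as follows.

| Square | Weight |
|---|---|
| empty | $w_1=\sin2\phi\sin3\phi+\sin u\sin(3\phi-u)$ |
| one string, staying on its node | $w_2=\sin2\phi\sin(3\phi-u)$ |
| one cup or one cap | $w_3=\sin2\phi\sin u$ |
| one string, changing node | $w_4=\sin u\sin(3\phi-u)$ |
| two parallel strings | $w_5=\sin(2\phi-u)\sin(3\phi-u)$ |
| a cup and a cap | $w_6=-\sin u\sin(\phi-u)$ |

It satisfies the Yang-Baxter equation (YBE) and the inversion relation,
$$R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u),\qquad R(u)R(-u)=\iota(u):=w_5(u)w_5(-u).$$
It also has *crossing symmetry*: a quarter turn replaces $u$ by $3\phi-u$. With $w_0=\sin2\phi\sin3\phi$, we have $R(0)=w_0$ and
$$R(u+\pi)=J_2R(u)J_1=J_1R(u)J_2.\tag{2.1}$$

Let $Y$ be the triangle from two nodes to one, with weight $1$ if it is empty and $1/(2\cos\phi)$ for each way of joining two of its three nodes. Then $Y$ has a right inverse, and $R(2\phi)=w_1(2\phi)Y^*Y$. We also use the push-through relation [MP]
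$$R_1(u-\phi)R_2(u+\phi)(Y^*\otimes I)=\varsigma(u)\,(I\otimes Y^*)R(u),\qquad \varsigma(u)=\sin(u+\phi)\sin(4\phi-u),\tag{2.2}$$
and its mirror image, in which the order of the nodes is reversed.

### 2.3 Boundary face operators

Put $\epsilon=\eta/(\sin\phi\sin2\phi)$ and $G(v)=1-\epsilon\sin^2v$. The top boundary face operator acts on node 1, and is
$$K(u)=a_1(u)I_1+a_2(u)I_0+\sin2u\,(\Psi+\Psi^*)+\frac{\sin2u\,\sin(u-\frac\phi2)}{\sin\phi}\,\Psi\Psi^*,$$
where
$$a_1=\sin(\tfrac{3\phi}2-u)\,G(u-\tfrac\phi2),\qquad a_2=\sin(u+\tfrac{3\phi}2)-\epsilon\sin(u+\tfrac\phi2)\sin(u-\tfrac\phi2)\sin(u-\tfrac{3\phi}2).$$
This is Solution I of [Nur, Theorem 5.2], with overall factor $\sin\phi\sin2u$. To see this, let each boundary link stand for $\mu\sin\phi$ times an odd boundary link plus $\nu\sin\phi$ times an even one. The ghost multiplication rules then give
$$\eta=\sin^2\phi\,\big(\mu\nu(\alpha_1+\alpha_2)+(\mu^2+\nu^2)\alpha_3\big).$$
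Hence $K$ satisfies the BYBE
$$R(u-v)K(u)R(u+v)K(v)=K(v)R(u+v)K(u)R(u-v).$$
Its closed version is $K^{\rm c}(u)=\sin(\frac{3\phi}2-u)I_1+\sin(\frac{3\phi}2+u)I_0$.

### 2.4 Transfer tangle

Given inhomogeneities $\xi_1,\dots,\xi_n$, define
$$U_n(u)=R_n(u+\xi_n)\cdots R_1(u+\xi_1)\,K(u)\,R_1(u-\xi_1)\cdots R_n(u-\xi_n),$$
$$T(u)=\operatorname{tr}\big[K^{\rm c}_{n+1}(3\phi-u)\,U_n(u)\big].$$
Up to conventions, this is the transfer tangle of [Nur, §5.2.3] with inhomogeneities added. The $T(u)$ commute with each other [BPO].

Put $u_j=\frac{3\phi}2-\xi_j$. Let $t$ be a single column of $n$ bulk squares with parameters $u_1,\dots,u_n$. Its bottom edge is empty, and its top edge is either empty or, in the open case, attached to the boundary with weight $1$. We have
$$K(\tfrac{3\phi}2)=\sin3\phi\,(I_0+\Psi+\Psi^*+\Psi\Psi^*).$$
Both boundary triangles thus factorise at $u=\frac{3\phi}2$, and crossing symmetry gives
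$$T(\tfrac{3\phi}2)=\sin^2(3\phi)\,t^2.\tag{2.3}$$

Let $\rho_{n,d}$ be the spectral radius of $t$ on $W_{n,d}$. For $u_j\in[\phi,2\phi]$, all weights are nonnegative. We draw the squares in row $j$ as unit rhombi of angle $\lambda u_j$, so that the strip has width
$$L=\sum_{j=1}^n\sin(\lambda u_j).$$
If every $u_j=\phi$, then $t/w_1^n$ is the transfer matrix of the honeycomb $O(\beta)$ model at Nienhuis' vertex weight $1/(2\cos\phi)=(2\pm\sqrt{2-\beta})^{-1/2}$.

**Lemma 2.1.** *Let $\beta>0$ and $u_j\in[\phi,2\phi]$, with $\eta>0$ in the open case. Then $t$ is a primitive nonnegative matrix on $W_{n,d}$. If $\phi<\pi/3$, this remains true, up to conjugation, when $\xi_n$ is instead purely imaginary.*

*Proof.* Using only $w_1,\dots,w_4>0$, one column can do any of the following:

- leave a link state unchanged;
- move a string end to an adjacent empty node;
- create or remove a link on adjacent nodes;
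- create or remove a boundary link at node 1, in the open case.

These moves are reversible. They take any link state to the one whose only occupied nodes are $d$ defects at the bottom, so $t$ is primitive.

The last square has an empty bottom edge, so $w_5$ and $w_6$ do not occur in it. For imaginary $\xi_n$, its weights $w_1$ and $w_4$ are positive, and $w_2=\overline{w_3}\neq0$. These last two are the weights for emptying and filling node $n$, in some order. Multiplying the link states in which node $n$ is occupied by a suitable phase makes both positive. ∎

In this situation, $\rho_{n,d}$ is the growth rate of the partition function with $d$ disjoint strings running along the strip.

The space $W_{n,d}$ is also an invariant subspace of the cell module of the one-boundary dilute ghost algebra. If $\mu,\nu>0$ and $\alpha_i\ge0$, then $t$ is nonnegative on that module, and the Perron-Frobenius vector of $W_{n,d}$ is strictly positive in its diagram basis. So $\rho_{n,d}$ is the spectral radius on the whole cell module.

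### 2.5 Conformal weights

We call the parameters *admissible* if one of the following holds:

- the boundary is open and $0<\eta<4\cos\phi\,(1+\cos\phi)$;
- the boundary is closed, and $d\ge1$ or $\phi<\pi/3$.

The first range always contains $0<\eta\le2$. In that range we can write $\epsilon=1/\cosh^2s$, where $s\ge0$, or $s$ is imaginary with $|s|<(\pi-\phi)/2$.

**Theorem 2.2.** *Fix admissible $\phi$, $\eta$ and $d$. As $n\to\infty$, uniformly in $u_1,\dots,u_n\in[\phi,2\phi]$,*
$$\log\rho_{n,d}=\sum_{j=1}^nF_{\rm b}(u_j)+F_{\rm s}(\eta)+\frac\pi L\Big(\frac c{24}-h\Big)+o\Big(\frac1n\Big),\tag{2.4}$$
*where $h=h_{d+1,1}$ in the closed case and $h=h_{d+\frac12,0}$ in the open case. The bulk term is*
$$F_{\rm b}(u)=\log w_4(u)+\int_{\mathbb R}\frac{2\sinh\frac{\phi\omega}2\,\sinh\frac{(\pi-2\phi)\omega}2\,\cosh\big((u-\frac{3\phi}2)\omega\big)}{\omega\,\sinh\frac{\pi\omega}2\,(2\cosh\phi\omega-1)}\,d\omega.$$
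*The surface term, given in (5.6), is independent of $d$ and the $u_j$, and satisfies*
$$F_{\rm s}(\eta)-F_{\rm s}(0)=\int_{\mathbb R}\frac{2\sinh^2\frac{\phi\omega}2\,\cos s\omega}{\omega\,\sinh\frac{\pi\omega}2\,(2\cosh\phi\omega-1)}\,d\omega.\tag{2.5}$$

**Theorem 2.3.** *Fix $\phi$ and $d$, and let the boundary be open with $\eta=\eta_n\to0$.*

1. *If $\eta_n\,n^{6\phi/\pi}\to\infty$, then (2.4) holds with $h=h_{d+\frac12,0}$.*
2. *If $\eta_n\,n^{6\phi/\pi}\to0$, and $d\ge1$ or $\phi<\pi/3$, then (2.4) holds with $h=h_{d+1,1}$.*

The boundary field is $\sqrt\eta$, and $3\phi/\pi=1-h_{2,1}$, so this is the crossover described in Section 1.

Some known values provide checks. For the Ising model, $\phi=\pi/6$, we get $h_{1/2,0}=1/16$, the weight for mixed free and fixed boundary conditions. For percolation, $\phi=\pi/3$, we get $h_{3/2,0}=1/3$. For the self-avoiding walk, (2.5) is asymptotic to $\eta/(2\cos\frac{3\pi}8)$ as $\eta\to0$. This matches the total weight $1/\cos\frac{3\pi}8$ of half-plane walks that return to the boundary [DCS, BBDDG].

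## 3 Bethe equations

### 3.1 Functional relations

Set $D(v)=T(\frac{3\phi}2+v)$, $z=\cos2v$ and $f(v)=\prod_j\sin(v-\xi_j)\sin(v+\xi_j)$. Define
$$A(v)=\frac{\tan v\,\cos(v+\phi)\sin(v-\phi)\sin(2v-3\phi)}{\sin(2v+\phi)}\;G(v+\phi)\,f(v-\tfrac\phi2)\,f(v-\tfrac{3\phi}2),$$
$$B(v)=-\frac{\sin(v+\phi)\sin(v-\phi)\sin(2v+3\phi)\sin(2v-3\phi)}{\sin(2v+\phi)\sin(2v-\phi)}\;G(v)\,f(v-\tfrac{3\phi}2)\,f(v+\tfrac{3\phi}2).$$
Let $C(v)=A(v-\phi)B(v+\phi)/A(v)$ and $\Omega_d=1-2\cos\big((4d+4-2b)\phi\big)$. We read $\epsilon^b$ as $1$ in the closed case.

**Proposition 3.1.** *Let $\phi/\pi$ be irrational. On $W_{n,d}$, the operator $D(v)$ is a polynomial in $z$ of the form*
$$D(v)=\epsilon^b\,\Omega_d\,(z/2)^{2n+1+b}+\text{lower terms}.\tag{3.1}$$
*For $1\le j\le n$, it satisfies*
$$D(v)=A(v)\qquad\text{at }v=-\tfrac{3\phi}2\text{ and }v=\tfrac\pi2-\tfrac{3\phi}2,\tag{3.2}$$
$$D(\xi_j-\tfrac{3\phi}2)\,D(\xi_j+\tfrac{3\phi}2)=A(\xi_j-\tfrac{3\phi}2)\,A(-\xi_j-\tfrac{3\phi}2),\tag{3.3}$$
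$$D(\xi_j-\tfrac{3\phi}2)\,D(\xi_j+\tfrac\phi2)=C(\xi_j-\tfrac\phi2)\,D(\xi_j-\tfrac\phi2).\tag{3.4}$$

These are identities between meromorphic functions of the inhomogeneities. They are proven in Appendix A.

### 3.2 Real solutions

For $0<a<\pi$, let
$$\theta_a(x)=\frac1\pi\arctan(\cot a\,\tanh x),\qquad\text{so that}\qquad e^{2\pi i\theta_a(x)}=\frac{\sin(a+ix)}{\sin(a-ix)},\qquad \theta_a(\infty)=\frac12-\frac a\pi.$$
This function is odd, and analytic for $|\operatorname{Im}x|<\min(a,\pi-a)$. Let $\Theta=\theta_\phi-\theta_{2\phi}$. Then $\Theta(\infty)=\phi/\pi$ and
$$\Theta'(x)=\frac{\sin2\phi}{\pi}\cdot\frac{1+(1-2\cos2\phi)\cosh2x}{(\cosh2x-\cos2\phi)(\cosh2x-\cos4\phi)}.\tag{3.5}$$
Define
$$p(x)=\sum_{j=1}^n\big(\theta_\phi(x+i\xi_j)+\theta_\phi(x-i\xi_j)\big),\qquad \vartheta(x)=\theta_{\frac{\pi-\phi}2}(x-s)+\theta_{\frac{\pi-\phi}2}(x+s),$$
with $\vartheta=0$ in the closed case. Set $P=p+2\theta_{\phi/2}+\vartheta$ and $\Xi(x,y)=\Theta(x-y)+\Theta(x+y)$.

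With $m=n-d$, the *Bethe equations* are
$$P(x_k)+\sum_{l\ne k}\Xi(x_k,x_l)=k,\qquad 1\le k\le m.\tag{3.6}$$
An *ordered solution* is one with $0<x_1<\dots<x_m$. To it we associate the number
$$\rho^{\rm B}=\prod_{j=1}^nw_4(u_j)\prod_{k=1}^me^{E(x_k)},\qquad E(x)=\log\frac{\cosh2x-\cos3\phi}{\cosh2x-\cos\phi}.$$
The function $E$ is positive and decreasing on $[0,\infty)$. We also note that
$$P(\infty)+\frac{2\phi}\pi(k-1)-k=(m-k)\frac g2+\Delta,\qquad\text{where }\ \Delta=\frac{gd}2+1-\frac{(3-b)\phi}\pi,\tag{3.7}$$
and that $\Delta>0$ for admissible parameters.

**Lemma 3.2.** *Fix $n$ and $d$. As the parameters range over a compact admissible set with $u_j\in[\phi,2\phi]$, the ordered solutions form a compact set.*

*Proof.* Take a sequence of ordered solutions, and pass to a subsequence along which the parameters converge and each $x_k$ converges in $[0,\infty]$.

Suppose that exactly $x_j,\dots,x_m$ tend to infinity, and add their equations. The terms $\Theta(x_k-x_l)$ with $k,l\ge j$ cancel. In the limit, the sum of (3.7) over $k\ge j$ is zero, which is impossible.

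The limit is therefore a finite solution. It is ordered: $x_k=x_{k+1}$ would make two left-hand sides of (3.6) equal, and $x_1=0$ would make the first one vanish. ∎

The *convex range* is the set of parameters with $\pi/6<\phi<\pi/4$ and $0\le\epsilon<1$, in which each $\xi_j$ is purely imaginary or lies in $(-\phi/2,\phi/2)$. There $P'>0$, and by (3.5), $\Theta'$ is positive and decreasing on $[0,\infty)$.

**Lemma 3.3.** *In the convex range, the following hold.*

1. *There is a unique ordered solution, and the Jacobian of (3.6) is nonzero at it.*
2. *Let $\tilde x$ be the ordered solution of a second such system, with the same $\phi$, with $\tilde m\ge m$, and with $\tilde P\ge P$ on $(0,\infty)$. Then $\tilde x_k\le x_k$ for $k\le m$.*
3. *$\rho^{\rm B}_{n,d}>\rho^{\rm B}_{n,d+1}$.*

*Proof.* The equations (3.6) say that $\nabla V=0$ for a function $V$ on $\mathbb R^m$. Its Hessian form is
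$$\sum_kP'(x_k)y_k^2+\sum_{k<l}\Big(\Theta'(x_k-x_l)(y_k-y_l)^2+\Theta'(x_k+x_l)(y_k+y_l)^2\Big),$$
which is positive definite. The function $V+\sum_kkx_k$ is invariant under permutations and sign changes, so $V$ has the same infimum on the cone $0\le x_1\le\dots\le x_m$ as on $\mathbb R^m$. On that cone, (3.7) gives
$$V=\sum_k\Big((m-k)\frac g2+\Delta\Big)x_k+O(1).$$
The infimum is thus attained there. The minimiser is ordered, as in Lemma 3.2, which proves part 1.

For part 2, suppose that $\delta=\max_{k\le m}(\tilde x_k-x_k)$ is positive, and is attained at $k$. For $x,y>0$, the function $\Xi(x,y)$ is positive and decreasing in $y$. So for $l\le m$,
$$\Xi(\tilde x_k,\tilde x_l)\ge\Xi(x_k+\delta,x_l+\delta)\ge\Xi(x_k,x_l).$$
Also $\tilde P(\tilde x_k)>P(x_k)$. The $k$th equations of the two systems cannot then both hold.

Part 3 follows from part 2, since $E$ is positive and decreasing. ∎

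Given an ordered solution, put $Q(v)=\prod_k(\cosh2x_k-\cos2v)$ and
$$\Lambda^{\rm B}(v)=A(v)\frac{Q(v+\frac{5\phi}2)}{Q(v+\frac\phi2)}+B(v)\frac{Q(v+\frac{3\phi}2)\,Q(v-\frac{3\phi}2)}{Q(v+\frac\phi2)\,Q(v-\frac\phi2)}+A(-v)\frac{Q(v-\frac{5\phi}2)}{Q(v-\frac\phi2)}.$$
In the closed case, this is the expression proposed in [MN, YB].

**Lemma 3.4.** *In the convex range, $\Lambda^{\rm B}$ is a polynomial in $z$ satisfying (3.1)–(3.4), and $\Lambda^{\rm B}(0)=\sin^2(3\phi)\,(\rho^{\rm B})^2$.*

*Proof.* The function $\Lambda^{\rm B}$ is even and $\pi$-periodic, and its possible poles are simple. The one at $\pi/2$ is absent by symmetry. For the others, we use
$$\frac{A(v-\frac\phi2)}{B(v-\frac\phi2)}=-\frac{\sin^2(v-\frac\phi2)\,\sin(2v-2\phi)\sin(2v+\phi)\,G(v+\frac\phi2)\,f(v-\phi)}{\sin^2(v+\frac\phi2)\,\sin(2v+2\phi)\sin(2v-\phi)\,G(v-\frac\phi2)\,f(v+\phi)}.\tag{3.8}$$
The residue at $v-\frac\phi2$, for $v\in\{0,\frac\pi2,\pm ix_k\}$, vanishes if (3.8) equals
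$$-\frac{Q(v+\phi)\,Q(v-2\phi)}{Q(v-\phi)\,Q(v+2\phi)}.$$
At $v=0$ and $v=\pi/2$, both are $-1$. At $v=\pm ix_k$, the condition is the exponential of (3.6), because $e^{2\pi i\vartheta(x)}=G(\frac\phi2-ix)/G(\frac\phi2+ix)$. The remaining poles vanish by evenness, so $\Lambda^{\rm B}$ is a polynomial in $z$. Letting $v\to-i\infty$ gives (3.1).

At the points in (3.2), and at $\xi_j\pm\frac{3\phi}2$, only one term of $\Lambda^{\rm B}$ survives. This gives (3.2) and (3.3). At $\xi_j\pm\frac\phi2$, two terms survive, and (3.4) reduces to the identity $A(v)A(-v-\phi)=B(v)B(v+\phi)$, which follows from (3.8). These substitutions are valid for generic real $\xi_j$, and the results extend by analyticity.

Finally, $A(0)=0$ and $B(0)=\sin^2(3\phi)\prod_jw_4(u_j)^2$. ∎

## 4 The leading eigenvalue

We now show that the Bethe equations give the spectral radius exactly, at every width.

**Theorem 4.1.** *For all admissible parameters, all $n\ge d$ and all $u_j\in[\phi,2\phi]$, there is an ordered solution of (3.6) with $\rho_{n,d}=\rho^{\rm B}$.*

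*Proof.* In Steps 1 and 2, we fix $\phi\in(\pi/6,\pi/4)$ with $\phi/\pi$ irrational. By Lemma 2.1 and (2.3), $D(0)$ has a simple eigenvalue of largest modulus. Its eigenvector is an eigenvector of every $D(v)$. The corresponding eigenvalue $\Lambda^{\rm PF}(v)$ is analytic in the parameters and satisfies (3.1)–(3.4). We will show that $\Lambda^{\rm PF}=\Lambda^{\rm B}$.

Let $\mathcal E_n$ be the closed version of (3.2)–(3.4), viewed as $2n+2$ equations for a polynomial in $z$ of degree at most $2n+1$. Call a solution *regular* if the Jacobian of $\mathcal E_n$ is nonzero there. The equations have degree at most two. Hence the difference of two solutions is annihilated by the Jacobian matrix at their midpoint.

**Step 1: the closed boundary.** We prove by induction on $n$ that $\Lambda^{\rm PF}_{n,d}=\Lambda^{\rm B}_{n,d}$ for $\xi\in(-\phi/2,\phi/2)^n$, and that this solution is regular for generic $\xi$. For $n=0$, the equations (3.2) prescribe a linear polynomial at the distinct points $z=\pm\cos3\phi$, so both claims hold.

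For $n\ge1$, fix generic $\xi_1,\dots,\xi_{n-1}$. Let $\xi_n\to-i\infty$, so that $y=\cos2\xi_n\to\infty$, and put $d'=\max(d-1,0)$.

*Step 1.1: the limit at fixed $v$.* We claim that both eigenvalues satisfy
$$4y^{-2}\Lambda(v)\to\Lambda^{\rm B}_{n-1,d'}(v).\tag{4.1}$$

The operators $R_n(u\pm\xi_n)/w_4(u\pm\xi_n)$ tend to a braid operator and its inverse (see Appendix A.2). The second Reidemeister move then gives $4y^{-2}D_n(v)\to D_{n-1}(v)\otimes I$.

This limit is block triangular. Its diagonal blocks are $W_{n-1,d-1}$, $W_{n-1,d}$ and $W_{n-1,d+1}$, according to whether node $n$ is a defect, is empty or is linked; blocks that do not exist are omitted. By the induction hypothesis and Lemma 3.3(3), its leading eigenvalue at $v=0$ is simple and belongs to $W_{n-1,d'}$. The spectral projectors therefore converge, which proves (4.1) for $\Lambda^{\rm PF}$.

For $\Lambda^{\rm B}$, the contribution of row $n$ to $P$ is positive on $(0,\infty)$ and tends to zero locally uniformly. By Lemma 3.3(2), the first $n-1-d'$ roots stay bounded. If $d\ge1$, these are all the roots.

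If $d=0$, the remaining root $x_n$ tends to infinity. Otherwise, along a subsequence, the left-hand side of its equation would have limit at most $n-\phi/\pi$. In both cases, uniqueness shows that the bounded roots converge to those for $(n-1,d')$. This proves (4.1) for $\Lambda^{\rm B}$.

*Step 1.2: the limit near $\xi_n$.* Write either eigenvalue as
$$\Lambda=\frac{y^2}4\,\Pi(z)+\frac y2\,\gamma_1\Big(\frac z2\Big)^{2n}+\gamma_2\Big(\frac z2\Big)^{2n+1},\qquad\deg\Pi\le2n-1.$$
Then $\Pi\to\Lambda^{\rm B}_{n-1,d'}$ by (4.1), and $\gamma_2=\Omega_d$ by (3.1). To leading order,
$$\Lambda(\xi_n+v)\sim4w_0\Big(\frac y2\Big)^{2n+1}e^{4inv}\,\ell(v),\qquad \ell(v)=\frac{\Omega_{d'}e^{-2iv}+\gamma_1+\gamma_2e^{2iv}}{4w_0}.$$
The right-hand side of (3.3) for $j=n$ is asymptotic to $16w_0^2(y/2)^{4n+2}$, and $C(\xi_n-\frac\phi2)\sim4w_0q^{-2n}(y/2)^{2n+1}$. After normalisation, the two equations with $j=n$ therefore tend to
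$$\ell(-\tfrac{3\phi}2)\,\ell(\tfrac{3\phi}2)=1,\qquad \ell(-\tfrac{3\phi}2)\,\ell(\tfrac\phi2)=\ell(-\tfrac\phi2).\tag{4.2}$$

The first equation is quadratic in $\gamma_1$, with nonzero leading coefficient and bounded lower coefficients, so $\gamma_1$ stays bounded. The difference of the two equations in (4.2) is linear in $\gamma_1$, with coefficient proportional to $\ell(\frac{3\phi}2)-\ell(\frac\phi2)+1$. For $d\ge1$, this has nonzero imaginary part, since $\Omega_d\ne\Omega_{d-1}$. For $d=0$, it equals $2\sin2\phi\cot3\phi\ne0$. Hence $\gamma_1$ has the same limit for both eigenvalues.

Put $X=\ell(-\frac{3\phi}2)$ and $X'=\ell(\frac\phi2)$. Substitution shows that the solution of (4.2) has
$$X=q^{-4d-2},\quad X'=\frac{\sin\phi}{\sin3\phi}(1+X^{-1})\quad(d\ge1),\qquad\qquad X=1,\quad X'=1+\frac{\sin\phi}{\sin3\phi}\,\Omega_0\quad(d=0).$$
Up to a nonzero factor, the Jacobian of (4.2) in $(\gamma_1,\gamma_2)$ is
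$$\det\begin{pmatrix}X+X^{-1}&q^3X+q^{-3}X^{-1}\\X'+X-1&q^{-3}X'+qX-q^{-1}\end{pmatrix}=\begin{cases}(q-q^{-1})(1-X)(q^2X-q^{-2}X^{-1}),&d\ge1,\\-8i\sin^2\phi\,\sin3\phi,&d=0.\end{cases}$$
This is nonzero because $\phi/\pi$ is irrational.

*Step 1.3: conclusion.* The other $2n$ equations of $\mathcal E_n$, once normalised, tend to the system $\mathcal E_{n-1}$ for $\Pi$. In the variables $(\Pi,\gamma_1,\gamma_2)$, the Jacobian matrix thus tends to a block triangular matrix. It is invertible by the induction hypothesis and Step 1.2. By the midpoint argument, $\Lambda^{\rm PF}=\Lambda^{\rm B}$ for large $y$, and this solution is regular.

By Lemmas 2.1 and 3.3, both eigenvalues are analytic in $\xi_n$ near the connected set $i\mathbb R\cup(-\phi/2,\phi/2)$. They therefore agree on this set, and the Jacobian is not identically zero on its real part. Continuity in $\xi_1,\dots,\xi_{n-1}$ completes the induction.

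**Step 2: the open boundary, for $\epsilon<1$.** Fix generic real $\xi$, and let $\eta\to0$.

At $\eta=0$, the number of boundary links cannot decrease, so $D(v)$ is block triangular on $W_{n,d}$. The block with $k$ boundary links is the closed transfer tangle on $W^{\rm c}_{n,d+k}$. By Step 1 and Lemma 3.3(3), the leading eigenvalue is simple and has $k=0$. Thus $\Lambda^{\rm PF}$ tends to the closed eigenvalue. So does $\Lambda^{\rm B}$, by Lemma 3.3, since $\vartheta\ge0$ on $(0,\infty)$ and $\vartheta\to0$ locally uniformly.

By (3.1), the two polynomials have the same term of degree $2n+2$, and this term tends to zero. Their remaining parts solve the same small perturbation of $\mathcal E_n$, and tend to the same regular solution. They therefore coincide for small $\eta$, and by analyticity for $0<\epsilon<1$.

Taking $v=0$, and using continuity in $\xi$ and $\phi$, we obtain $\rho_{n,d}=\rho^{\rm B}$ throughout the part of the convex range in which $\xi$ is real.

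**Step 3: all admissible parameters.** We treat the closed and open cases separately. In each, the interior of the parameter set is connected, and $\rho_{n,d}$ is analytic on it by Lemma 2.1.

Take an interior point. Join a point of the convex range to it by an interior path, parametrised by $\tau\in[0,1]$. By polynomial approximation, we may assume that $\tan(\phi/2)$, $\tan\xi_j$ and $\eta$ are polynomials in $\tau$.

The exponentials of (3.6) can be written as real polynomial equations in $\tau$ and the $e^{2x_k}$. By Lemma 3.3(1), the ordered solution at $\tau=0$ is a smooth point of a real algebraic curve of solutions, with local coordinate $\tau$. The real points of the projective normalisation of this curve form finitely many circles. Traverse the circle through our point analytically, starting in the direction of increasing $\tau$.

Just before the circuit is complete, we have $\tau<0$. So there is a first time after the start at which $\tau\in\{0,1\}$. Up to and including that time, we remain at ordered solutions of (3.6). Indeed, this condition is open because the left-hand sides are integers that vary continuously, and it is closed by Lemma 3.2.

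At that time, $\tau$ cannot be $0$. The ordered solution at $\tau=0$ is unique, and a smooth point has only one preimage in the normalisation. So we reach $\tau=1$. The function $\rho_{n,d}-\rho^{\rm B}$ is analytic along the arc and vanishes near its start, so it also vanishes at $\tau=1$.

The remaining admissible parameters are limits of interior ones. They are covered by Lemma 3.2 and the continuity of the spectral radius. ∎

## 5 Finite-size corrections

In this section, we prove Theorems 2.2 and 2.3. The estimates apply to every ordered solution, so uniqueness is not needed. Constants are independent of $n$ and the $u_j$, and remain bounded as $\eta\to0$.

### 5.1 The counting function

We first note that $\|\Theta'\|_1<1$. For $\phi\ge\pi/6$, (3.5) shows that $\Theta'>0$, so the norm is $2\phi/\pi$. For $\phi<\pi/6$, $\Theta'$ changes sign once on $(0,\infty)$, and
$$\tan\pi\Theta(x)=\frac{(\cot\phi-\cot2\phi)\tanh x}{1+\cot\phi\cot2\phi\,\tanh^2x}\le\frac1{2\cos\phi\sqrt{2\cos2\phi}}\le\frac1{\sqrt3}.$$
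In that case the norm is at most $4\max\Theta\le2/3$.

It follows that $H=\sum_{k\ge1}(\Theta')^{*k}$ is well defined and even, and that $H$ and $H'$ have exponential moments. We have $1+\int H=2/g$. For a bounded function $F$, write $\bar F=F+H*F$, so that $F=\bar F-\Theta'*\bar F$.

The relevant Fourier transforms are
$$\widehat{\theta_a'}=\frac{\sinh((\frac\pi2-a)\omega)}{\sinh\frac{\pi\omega}2},\qquad 1-\widehat{\Theta'}=(2\cosh\phi\omega-1)\,\widehat{\theta'_\phi},\qquad \hat E=\frac{4\pi\sinh\frac{\phi\omega}2}{\omega}\,\widehat{\theta_\phi'}.\tag{5.1}$$
Inverting them, we find
$$\varrho(x):=\bar p'(x)=2\sum_{j=1}^n\operatorname{Re}\varrho_0(x+i\xi_j),\qquad \bar E'(x)=4\pi\operatorname{Im}\varrho_0(x+\tfrac{i\phi}2),$$
where
$$\varrho_0(x)=\frac1{2\sqrt3\,\phi}\Big(\frac1{2\cosh\lambda x-1}+\frac1{2\cosh\lambda x+1}\Big).$$
Since $|\lambda\xi_j|\le\pi/6$, the density $\varrho$ is positive and comparable to $ne^{-\lambda|x|}$. Also $\varrho'=O(\varrho)$ and $\bar p(\infty)=n$.

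Extend the roots by $x_0=0$ and $x_{-k}=-x_k$, and define
$$N(x)=\frac12\sum_{k=-m}^m\operatorname{sgn}(x-x_k),\qquad \zeta(x)=2\theta_{\phi/2}(x)+\vartheta(x)-\Theta(2x)-\Theta(x),$$
$$Z=p+\zeta+\Theta'*N,\qquad\sigma=N-Z.$$
The Bethe equations say that $Z(x_k)=k$ for $|k|\le m$. The function $\sigma$ is odd, and
$$N=\bar p+\bar\zeta+\bar\sigma,\qquad Z=\bar p+\bar\zeta+H*\sigma=\bar p+\bar\zeta+\Theta'*\bar\sigma.\tag{5.2}$$
Directly from the definitions,
$$\sigma_\infty:=\sigma(\infty)=\frac{1-(d+1)g}2-\frac{b\phi}\pi.\tag{5.3}$$

**Lemma 5.1.** *The functions $\sigma$ and $N-\bar p$ are bounded uniformly in $n$. If $a_n\ge0$ and $ne^{-\lambda a_n}\to\infty$, then $\sigma(a_n+\cdot)\to0$ and $\sigma^2(a_n+\cdot)\to\frac1{12}$ in the weak-\* topology of $L^\infty(\mathbb R)$.*

*Proof.* By (5.2),
$$|\bar p(x_k)-k|\le\|\bar\zeta\|_\infty+\|\Theta'\|_1\|\bar\sigma\|_\infty.$$
The function $\bar p$ is increasing with limit $m+d$, and $N$ is constant between roots. Hence
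$$\|\bar\sigma\|_\infty\le d+\tfrac12+2\|\bar\zeta\|_\infty+\|\Theta'\|_1\|\bar\sigma\|_\infty.$$
Since $\|\Theta'\|_1<1$, this proves the first claim. It also gives
$$Z'=\varrho+\bar\zeta'+H'*\sigma=\varrho+O(1).\tag{5.4}$$

Consider an interval of fixed length around $a_n$. On it, $\varrho\to\infty$. It lies inside $(-x_m,x_m)$ for large $n$, because $n-\bar p(x_m)=O(1)$. So $Z$ is increasing there, and $\sigma=\frac12-\{Z\}$, where the braces denote the fractional part.

Let $\psi$ be a bounded $1$-periodic function of mean zero. On any subinterval,
$$\int\psi(Z)\,dx=\int\psi(Z)\,\frac{Z'}{\varrho}\,dx+o(1)=o(1),$$
by an integration by parts. Apply this to $\frac12-\{Z\}$ and to its square minus $\frac1{12}$. ∎

### 5.2 Proof of Theorem 2.2

We have $\sum_{k=1}^mE(x_k)=\frac12\int E\,dN-\frac12E(0)$. Insert (5.2) and integrate the term in $\bar\sigma$ by parts. By Theorem 4.1, this gives the exact formula
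$$\log\rho_{n,d}=\sum_j\log w_4(u_j)+\frac12\int_{\mathbb R}E\varrho+F_{\rm s}+\frac1L\int_0^\infty\chi\,\sigma\varrho,\tag{5.5}$$
where
$$F_{\rm s}=\frac12\int_{\mathbb R}E\,\bar\zeta'-\frac12E(0),\qquad\chi=-\frac{L\bar E'}{\varrho}.\tag{5.6}$$
By (5.1) and Parseval's identity, the first two terms of (5.5) add up to $\sum_jF_{\rm b}(u_j)$, and $F_{\rm s}$ satisfies (2.5).

The explicit formula for $\varrho_0$ shows that $\chi$ is a smooth function of $e^{-\lambda x}\in[0,1]$, with derivatives bounded uniformly in $n$. We have $\chi(0)=0$. Since $\cos\lambda\xi_j=\sin\lambda u_j$, we also have $\chi(\infty)=\pi$.

Extend $\chi$ by zero to $x<0$. It suffices to prove the result along subsequences, so we may assume that $\chi'$ converges in $L^1$. We now substitute $\varrho=Z'-H'*\sigma-\bar\zeta'$ in the last integral of (5.5), and treat the three terms in turn.

At each root, $\sigma$ jumps from $-\frac12$ to $\frac12$. So $\sigma^2$ is continuous, and $\sigma Z'=-\frac12(\sigma^2)'$. Lemma 5.1 gives
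$$\int_0^\infty\chi\,\sigma Z'=-\frac\pi2\sigma_\infty^2+\frac12\int_0^\infty\chi'\sigma^2=\frac\pi{24}-\frac\pi2\sigma_\infty^2+o(1).$$

For the second term, cut $\chi$ off at $x=M$, and symmetrise using the fact that $H'$ is odd. Letting $M\to\infty$ at fixed $n$, we get
$$\int_0^\infty\chi\,\sigma\,(H'*\sigma)=\frac12\iint\big(\chi(x)-\chi(y)\big)H'(x-y)\,\sigma(x)\sigma(y)\,dx\,dy+\frac\pi2\sigma_\infty^2\int H.$$
The last term comes from the cut-off, since
$$\iint\big(1_{x>0}-1_{y>0}\big)H'(x-y)\,dx\,dy=-\int H.$$
The kernel $(\chi(x)-\chi(y))H'(x-y)$ converges in $L^1(\mathbb R^2)$, and $\sigma\otimes\sigma\to0$ weak-\*. So the double integral tends to zero.

Using $1+\int H=2/g$, we conclude that
$$\int_0^\infty\chi\,\sigma\varrho=\pi\Big(\frac1{24}-\frac{\sigma_\infty^2}g\Big)-\int_0^\infty\chi\,\sigma\,\bar\zeta'+o(1).\tag{5.7}$$

For fixed $\eta$, the function $\bar\zeta'$ is fixed and integrable, so the remaining integral tends to zero by Lemma 5.1. By (5.3), $-2\sigma_\infty$ equals $g(d+1)-1$ in the closed case and $g(d+\frac12)$ in the open case. Since
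$$\frac c{24}-h_{r,s}=\frac1{24}-\frac{(gr-s)^2}{4g},$$
this proves (2.4). ∎

### 5.3 Proof of Theorem 2.3

Equations (5.5) and (5.7) remain valid, but now $s\to\infty$, with $e^{2s}$ comparable to $1/\eta_n$. Write $\theta=\theta_{(\pi-\phi)/2}$. The only part of $\bar\zeta'$ that can contribute to the limit of (5.7) is $\bar\theta'(x-s)$. The function $\bar\theta'$ is even, with integral $2\phi/(\pi g)$.

Put $x_*=\lambda^{-1}\log n$. The two cases of the theorem are $s-x_*\to-\infty$ and $s-x_*\to+\infty$.

**Case 1.** Lemma 5.1 applies with $a_n=s$. The contribution of $\bar\theta'(x-s)$ tends to zero, and we obtain the open weight.

**Case 2.** By Lemma 5.1, the number of roots above $x_*$ is bounded. Passing to a subsequence, suppose that $x_k-x_*\to\infty$ for exactly the last $r$ roots, and that $x_k-x_*$ is bounded above for the others.

We have $Z=\bar p+\zeta+\Theta'*(N-\bar p)$, where $N-\bar p$ is bounded. Whenever $x-x_*\to\infty$, we have $\bar p(x)=n+o(1)$, and so
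$$Z(x)=m+\frac{(d+1)g}2-\frac{r\phi}\pi+\vartheta(x)+\sum_{k>m-r}\Theta(x-x_k)+o(1).\tag{5.8}$$

If $r\ge1$, average (5.8) over the last $r$ roots. The terms in $\Theta$ cancel, and $\vartheta\ge0$. This gives $\Delta^{\rm c}+(r-1)g/4\le0$, where $\Delta^{\rm c}$ is the closed value of $\Delta$. But $\Delta^{\rm c}>0$ by hypothesis, so $r=0$.

Now (5.8) gives $\sigma(s+x)\to\sigma^{\rm c}_\infty-\frac\phi{2\pi}-\theta(x)$ for each $x$. Since $\theta$ is odd and $\chi(s+x)\to\pi$,
$$\int_0^\infty\chi\,\sigma\,\bar\zeta'\;\longrightarrow\;\frac{2\phi}g\Big(\sigma_\infty^{\rm c}-\frac\phi{2\pi}\Big)=\frac\pi g\Big((\sigma^{\rm c}_\infty)^2-\sigma_\infty^2\Big).$$
This replaces $\sigma_\infty$ by $\sigma_\infty^{\rm c}$ in (5.7), and we obtain the closed weight. ∎

## 6 Discussion

We have expressed the leading eigenvalue of the dilute loop model on a strip through real Bethe roots, and deduced its central charge and boundary conformal weights. For Solution I, this answers the question of [Nur] about new physical behaviour. Allowing single strings to end on the boundary changes the universality class, however small their weight. The parameters $\mu,\nu,\alpha_1,\alpha_2,\alpha_3$ enter only through $\eta$, which affects the surface free energy and the crossover scale but not the conformal weights.

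Several cases are not covered. We have not treated two open boundaries or Solutions II–V. At the upper limit on $\eta$, the function $\vartheta$ becomes discontinuous, and beyond it we expect one Bethe root to become imaginary without changing $h$. In the closed sector with $d=0$, the constant $\Delta$ vanishes at $\phi=\pi/3$, and our compactness argument stops there.

Our results concern the leading eigenvalue in each sector. It would be interesting to obtain the full conformal towers, and to convert these strip exponents into half-plane arm exponents. The latter would require crossing estimates that the Bethe equations do not provide.

## A Proof of the functional relations

In this appendix, we prove Proposition 3.1. The local identities are proven in the open case for generic $u$. The general and closed cases follow by continuity and specialisation.

### A.1 Local relations

**Lemma A.1.** *Let $M$ and $M'$ be operators on one node with $(M\otimes I)R(u)=R(u)(M'\otimes I)$, where $w_3w_4w_5(w_3^2-w_4^2)\ne0$. Then $M=M'$, and this operator is a scalar.*

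*Proof.* Write $M=m_0I_0+m_1I_1+m_2\Psi+m_3\Psi^*+m_4\Psi\Psi^*$, and similarly for $M'$. The diagrams in which node 2 has empty input and occupied output give
$$m_2=m_4=m_3'=m_4'=0,\qquad m_1=m_0',\qquad m_0=m_1',\qquad w_3m_3=w_4m_2'.$$
Their reflections give $w_4m_3=w_3m_2'$, so $m_3=m_2'=0$. The diagram with two parallel strings gives $m_1=m_1'$. ∎

Let $\cup$ be the sum of the empty state and the link on two nodes, so that $R(3\phi)=w_0\cup\cup^*$. Define
$$\kappa(u)=\sin(6\phi-2u)\big(\sin2\phi+\sin(3\phi-2u)\big),$$
$$S(\tfrac{3\phi}2+v)=2\cos v\,\sin(\phi-v)\sin(v+2\phi)\sin(2v+5\phi)\,G(v).$$

**Lemma A.2.** *We have*
$$K(u)K(-u)=a_1(u)a_1(-u),\tag{A.1}$$
$$R(3\phi-2u)\,K(3\phi-u)\,\cup=\kappa(u)\,K(u)\,\cup,\tag{A.2}$$
$$U_n(u-\phi)R_{n+1}(2u)U_n(u+\phi)\,Y^*=S_n(u)\,Y^*U_n(u).\tag{A.3}$$
*In (A.3), $Y^*$ acts on the last node, and $S_n(u)=S(u)\prod_j\varsigma(u-\xi_j)\varsigma(u+\xi_j)$.*

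*Proof.* The BYBE at $v=-u$ and Lemma A.1 show that $K(u)K(-u)$ is a scalar. The coefficient of $I_1$ gives (A.1).

The BYBE at $u-v=3\phi$ shows that $K(-u)R(3\phi-2u)K(3\phi-u)\cup$ is a multiple of $\cup$. By (A.1), this gives (A.2) up to a scalar. The diagrams with exactly one boundary link give
$$\kappa(u)\sin2u=\sin(6\phi-2u)\,\big(w_2(3\phi-2u)+w_4(3\phi-2u)\big),$$
which is the stated value.

The BYBE at $u-v=2\phi$ shows that $K(u-\phi)R(2u)K(u+\phi)Y^*=Y^*\tilde K$ for some operator $\tilde K$ on one node. The YBE and (2.2) then give
$$U_1(u-\phi)R_2(2u)U_1(u+\phi)\,Y^*=\varsigma(u-\xi_1)\varsigma(u+\xi_1)\;Y^*R(u+\xi_1)\tilde KR(u-\xi_1).\tag{A.4}$$
By the BYBE, moving $K(\xi_1)$ past $U_1$ from left to right replaces $\xi_1$ by $-\xi_1$ in $U_1$. By (A.4), the same holds for $R(u+\xi_1)\tilde KR(u-\xi_1)$. At $\xi_1=u$, this says that
$$K(u)R(2u)\tilde K=\tilde KR(2u)K(u).$$
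So $\tilde K$ is a multiple of $K(u)$, by Lemma A.1.

To find the multiple, consider the diagram that joins the input to output 1 and leaves output 2 empty. It shows that the multiple is
$$\frac{a_1(u-\phi)}{a_1(u)}\,\sin(3\phi-2u)\,\big(\sin2\phi\;a_1(u+\phi)+\sin2u\;a_2(u+\phi)\big).$$
The last bracket equals $\sin(2u+2\phi)\sin(u+\frac\phi2)G(u-\frac\phi2)$, so the multiple is $S(u)$. This is (A.3) for $n=0$. Repeating the calculation in (A.4) gives it for all $n$. ∎

Rotating the closed version of (A.2), we also have
$$\operatorname{tr}\big[K_2^{\rm c}(3\phi-u)R(2u)\big]=\kappa(u)K^{\rm c}(u).\tag{A.5}$$

### A.2 Proof of Proposition 3.1

**Polynomiality.** We have $K(u+\pi)=-JK(u)J$, so (2.1) gives $T(u+\pi)=T(u)$. Next, use (A.2) to extract a bulk square from the top triangle. Move it down with the YBE, and absorb it into the bottom triangle with (A.5). The factors of $\kappa$ cancel, giving $T(u)=T(3\phi-u)$. Since $T(u)$ is a Laurent polynomial in $e^{iu}$ of degree at most $4n+2+2b$, the operator $D(v)$ is a polynomial in $z$ of degree at most $2n+1+b$.

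**Proof of (3.1).** As $u\to-i\infty$, the operator $R(u)/w_4(u)$ tends to a braid operator $R_\infty$. It exchanges the two nodes if either is empty. On two occupied nodes it equals $-q^{-2}-q^2\mathsf e$, where $\mathsf e$ is the TL generator. As $u\to+i\infty$, the limit is $R_\infty^{-1}$. In the first limit we also have
$$K(u)/a_1(u)\to K_\infty=I_1-q^{3-2b}I_0+\frac{q^4-1}{\eta}\,\Psi\Psi^*,$$
with the last term absent in the closed case. The top term of $D$ is therefore $q^{2b}\epsilon^b(z/2)^{2n+1+b}\,T_\infty$, where
$$T_\infty=\operatorname{tr}\big[(I_1-q^{-3}I_0)\,R_{\infty,n}\cdots R_{\infty,1}\,K_\infty\,R_{\infty,1}\cdots R_{\infty,n}\big].$$

The operator $T_\infty$ preserves the set of empty nodes, and commutes with the insertion of an empty node or of a link on adjacent nodes. By the limit of the BYBE, it commutes with $K(v)$ on node 1, and hence with $\Psi$. These operations generate every link state from the state with $d$ defects on $d$ nodes. So it suffices to evaluate $T_\infty$ on that state.

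The term in which the traced node is empty contributes $q^{-2b}$. Call the other contribution $\tau_d$. Expanding the two outermost braid operators gives
$$\tau_d=q^4\tau_{d-1}+(1-q^{-8})\,q^{-4(d-1)},\qquad\tau_0=\beta+b(q^4-1).$$
Hence $\tau_d=-q^{4d+4-4b}-q^{-4d-4}$, and $q^{2b}(q^{-2b}+\tau_d)=\Omega_d$.

**Proof of (3.2) and (3.3).** The definition of $A$ can be rewritten as
$$A(u-\tfrac{3\phi}2)=\frac{\kappa(u)\,a_1(u)\,a_1^{\rm c}(u)}{w_5(2u)}\prod_jw_5(u-\xi_j)\,w_5(u+\xi_j).\tag{A.6}$$

We have $K(0)=a_1(0)I$ and $K(\frac\pi2)=a_1(\frac\pi2)J$. By the inversion relation and (2.1), $U_n(0)$ and $U_n(\frac\pi2)$ are multiples of $I$ and $J$ on the last node. In each case, the multiple is $a_1(u)\prod_jw_5(u-\xi_j)w_5(u+\xi_j)$. The remaining trace is given by (A.5), and (3.2) follows.

By the YBE, conjugation by $R_j(\xi_{j+1}-\xi_j)$ exchanges $\xi_j$ and $\xi_{j+1}$ in $T(u)$. It therefore suffices to prove (3.3) and (3.4) for $j=n$. Since $R(0)=w_0$, equation (A.5) gives
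$$T(\xi_n)=w_0\,\kappa(\xi_n)\,K_n^{\rm c}(\xi_n)\,U_{n-1}(\xi_n),\qquad T(-\xi_n)=w_0\,\kappa(-\xi_n)\,U_{n-1}(-\xi_n)\,K_n^{\rm c}(-\xi_n).$$
Multiply these, and use the inversion relation, (A.1) and (A.6). Since $D$ is even, the result is (3.3).

**Proof of (3.4).** For any operator $M$ on $n+1$ nodes, crossing symmetry and the inversion relation give
$$\operatorname{tr}\big[R_{n+1}(6\phi-2u)\,M\,R_{n+1}(2u)\big]=\iota(2u-3\phi)\,\operatorname{tr}(M)\otimes I.$$
Writing $u'=3\phi-u$, it follows that
$$\iota(2u-3\phi)\,T(u+\phi)\,T(u-\phi)=\operatorname{tr}\operatorname{tr}[\mathcal K\,\mathcal U],\tag{A.7}$$
where
$$\mathcal K=K^{\rm c}_{n+1}(u'+\phi)R_{n+1}(2u')K^{\rm c}_{n+1}(u'-\phi),\qquad\mathcal U=U_n(u+\phi)R_{n+1}(2u)U_n(u-\phi).$$
Reflecting (A.3) gives $Y\mathcal K=S^{\rm c}(u')K^{\rm c}(u')Y$ and $Y\mathcal U=S_n(u)U_n(u)Y$.

Now take $u=\xi_n+\phi$. Then $U_n(u-\phi)$ ends with the scalar $R_n(0)$, and $U_n(u+\phi)$ ends with $R_n(2\phi)$. One application of the YBE moves the latter to the right-hand end of $\mathcal U$, as $R_{n+1}(2\phi)$. So $\mathcal U=\mathcal U'Y$ for some $\mathcal U'$. Since $Y$ has a right inverse, $Y\mathcal U'=S_n(u)U_n(u)$.

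Sliding $Y$ around the trace, the right-hand side of (A.7) becomes
$$\operatorname{tr}[Y\mathcal K\,\mathcal U']=S^{\rm c}(u')\,S_n(u)\,T(u).$$
Finally, with $u=\frac{3\phi}2+v$, both $S^{\rm c}(u')S_n(u)/\iota(2v)$ and $C(v)$ simplify to
$$\frac{\cos^2v\,\sin(2\phi+v)\sin(2\phi-v)\sin(5\phi+2v)\sin(5\phi-2v)}{\cos(\phi+v)\cos(\phi-v)\sin(3\phi+2v)\sin(3\phi-2v)}\;G(v)\,f(v+\tfrac{5\phi}2)\,f(v-\tfrac{5\phi}2).$$
This proves (3.4). ∎

## References

[ADHLM] E. Averous, H. Duminil-Copin, T. He, P. Lammers and I. Manolescu, *Conformal invariance of the six-vertex model's height function*, arXiv:2610.07454; *Conformal invariance of the planar four-state Potts model and its random-cluster representation*, arXiv:2610.08507.

[Aff] I. Affleck, Phys. Rev. Lett. 56 (1986) 746.

[Bax] R. J. Baxter, *q colourings of the triangular lattice*, J. Phys. A 19 (1986) 2821.

[BBDDG] N. R. Beaton, M. Bousquet-Mélou, J. de Gier, H. Duminil-Copin and A. J. Guttmann, Commun. Math. Phys. 326 (2014) 727.

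[BCN] H. W. J. Blöte, J. L. Cardy and M. P. Nightingale, Phys. Rev. Lett. 56 (1986) 742.

[BMS] F. Boileau, A. Morin-Duchesne and Y. Saint-Aubin, *Fusion hierarchies, T-systems and Y-systems for the dilute $A_2^{(2)}$ loop models on a strip*, arXiv:2211.09017.

[BPO] R. E. Behrend, P. A. Pearce and D. L. O'Brien, J. Stat. Phys. 84 (1996) 1.

[BS] M. T. Batchelor and J. Suzuki, J. Phys. A 26 (1993) L729.

[CS] D. Chelkak and S. Smirnov, Invent. Math. 189 (2012) 515.

[Dan] E. N. Dancer, *Global structure of the solutions of non-linear real analytic eigenvalue problems*, Proc. London Math. Soc. 27 (1973) 747.

[DCS] H. Duminil-Copin and S. Smirnov, Ann. of Math. 175 (2012) 1653.

[dGLR] J. de Gier, A. Lee and J. Rasmussen, *Discrete holomorphicity and integrability in loop models with open boundaries*, arXiv:1210.5036.

[DGPS] H. Duminil-Copin, A. Glazman, R. Peled and Y. Spinka, *Macroscopic loops in the loop O(n) model at Nienhuis' critical point*, J. Eur. Math. Soc. 23 (2021) 315.

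[DJS] J. Dubail, J. L. Jacobsen and H. Saleur, *Conformal boundary conditions in the critical O(n) model and dilute loop models*, arXiv:0905.1382.

[DKKMT] H. Duminil-Copin, K. K. Kozlowski, D. Krachun, I. Manolescu and T. Tikhonovskaia, *On the six-vertex model's free energy*, arXiv:2012.11675.

[DS] B. Duplantier and H. Saleur, Phys. Rev. Lett. 57 (1986) 3179.

[GM] A. Glazman and I. Manolescu, *Self-avoiding walk on $\mathbb Z^2$ with Yang-Baxter weights: universality of critical fugacity and 2-point function*, Ann. Inst. H. Poincaré Probab. Stat. 56 (2020) 2281.

[HCL] K. Hao, J. Cao, G.-L. Li, W.-L. Yang, K. Shi and Y. Wang, *Exact solution of the Izergin-Korepin model with general non-diagonal boundary terms*, JHEP 06 (2014) 128.

[KBP] A. Klümper, M. T. Batchelor and P. A. Pearce, J. Phys. A 24 (1991) 3111.

[MKP] A. Morin-Duchesne, A. Klümper and P. A. Pearce, *Groundstate finite-size corrections and dilogarithm identities for the twisted $A_1^{(1)}$, $A_2^{(1)}$ and $A_2^{(2)}$ models*, arXiv:2006.08233.

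[MN] L. Mezincescu and R. I. Nepomechie, Nucl. Phys. B 372 (1992) 597.

[MP] A. Morin-Duchesne and P. A. Pearce, *Fusion hierarchies, T-systems and Y-systems for the dilute $A_2^{(2)}$ loop models*, arXiv:1905.07973.

[Nie] B. Nienhuis, Phys. Rev. Lett. 49 (1982) 1062.

[Nur] M. Nurcombe, *The ghost algebra and the dilute ghost algebra*, arXiv preprint (2023).

[OAI1] OpenAI, *Critical strip-crossing mass on the honeycomb lattice*; *Mass and covering exponents for fixed-length honeycomb walks*, preprints (2026), github.com/openai/math.

[OAI2] OpenAI, *Conformal limits of critical square-lattice random-cluster interfaces*, preprint (2026), github.com/openai/math.

[SW] S. Smirnov and W. Werner, Math. Res. Lett. 8 (2001) 729.

[YB] C. M. Yung and M. T. Batchelor, arXiv:hep-th/9410042 and arXiv:hep-th/9506074.

[YY] C. N. Yang and C. P. Yang, Phys. Rev. 150 (1966) 321.
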